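\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\ab}{\bar\alpha_S}

\begin{document}

\begin{center}
{\Large\bf A ceiling on the shadowed gluon distribution,\\ and its exact small \boldmath{$x$} limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the integrated gluon $xg(x,Q^2)$ given by the fixed-coupling Balitsky--Kovchegov equation, local in impact parameter, with or without collinear resummation. All fan diagrams are kept. For a Gaussian proton and a class of inputs which includes the standard ones, we prove that $xg\le G\equiv N_CR^2Q^2/(4\pi\alpha_S)$ at every $x$ and $Q^2$, and that the constant is optimal. For any non-negative input $xg\le3G$, and as $x\to0$ inside the saturation region $xg/G$ tends to the saddle-point exponent $\gamma$ of the linear equation. At leading order and fixed $Q^2$ the limit is $1/2$. The Pad\'e resummation of Kimber, Kwiecinski and Martin overshoots it by a factor $4\ln2$.
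\end{abstract}

The gluon distribution measured at HERA rises steeply towards small $x$, and forward production at the LHC reaches values of $x$ at which recombination should slow this rise. It is natural to ask how large $xg(x,Q^2)$ can become, and what value it finally takes.

In the work of Gribov, Levin and Ryskin \cite{GLR} and of Mueller and Qiu \cite{MQ}, recombination balances emission when $xg$ is of order $R^2Q^2/\alpha_S$, where $\pi R^2$ is the area occupied by the gluons. The Balitsky--Kovchegov (BK) equation \cite{BK} sums the fan diagrams at leading $\ln(1/x)$ and large $N_C$. Kimber, Kwiecinski and Martin (KKM) \cite{KKM} used it to estimate the first shadowing correction $f^{(0)}_{\rm shad}$ to the linear unintegrated gluon $f_L$, and represented the higher orders by
\begin{equation}\label{pade}
f_{\text{Pad\'e}}=\frac{f_L}{1+f^{(0)}_{\rm shad}/f_L}.
\end{equation}
They found a suppression of $xg$ by up to a factor of 2 in the LHC domain. The error of (\ref{pade}) was not controlled.

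The equation has since been solved numerically, for chosen inputs, with impact parameter dependence and subleading corrections \cite{NUM,DIST}. At fixed impact parameter its solution is understood as a travelling wave \cite{TW}. Closest to the present work are the estimates of the dipole cross section $\sigma$ from the size of the black disc, by Levin and Tuchin \cite{LT} and by Ferreiro, Iancu, Itakura and McLerran \cite{FIIM}. The value $1/2$ obtained below at fixed $Q^2$ could be guessed by differentiating those estimates with respect to the dipole size. However, $\sigma$ grows without bound, while $xg$ is fixed by its $O(1)$ variation with the size, which they do not control.\footnote{In \cite{LT} the gluon is identified with a multiple of $Q^2\sigma$, and so grows like $\ln(1/x)$. We use the definition of \cite{KKM}, eq.~(\ref{defs}) below. It also differs from the Weizs\"acker--Williams distribution.} We know of no earlier proof of the limit, and of no earlier counterpart of the bounds (\ref{R1})--(\ref{R3}).

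Our purpose is to replace (\ref{pade}) by statements which hold for the full sum of fan diagrams. Let the proton have a Gaussian profile, and put
\begin{equation}
G(Q^2)=\frac{N_CR^2Q^2}{4\pi\alpha_S}.
\end{equation}
For any non-negative input gluon satisfying the convergence condition (\ref{input}), we shall prove that at all $x$ and $Q^2$
\begin{equation}\label{R1}
0\le xg\le 3G .
\end{equation}
If the input is a mixture of Gaussians, in the sense given below, we have the optimal bounds
\begin{align}
xg&\le\min\{G,\;xg_L\},\label{R2}\\
x\tilde g&\le G\left[1-\exp(-x\tilde g_L/G)\right].\label{R3}
\end{align}
Here $L$ denotes linear evolution, and $x\tilde g$ is the integrated gluon with the smooth cut-off (\ref{smooth}). Finally, let $\omega(\gamma)>0$ be the eigenvalue of the linear kernel, and let $0<\gamma<1$ satisfy $\omega(\gamma)>\gamma\omega'(\gamma)$. Then, for every input allowed in (\ref{R1}),
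\begin{equation}\label{R4}
\frac{xg(x,Q^2)}{G(Q^2)}\to\gamma
\qquad\text{as}\quad Y\to\infty,\quad \frac{\ln Q^2}{Y}\to\omega'(\gamma),
\end{equation}
where $Y=\ln(x_0/x)$ and $Q$ is measured in any fixed unit.

We first specify the equation. As in \cite{KKM}, the coupling is fixed in the derivation and dipole sizes are neglected in comparison with the impact parameter $b$. At each $b$, the function $\mathcal S=1-N$, with $N$ the dipole amplitude, obeys
\begin{equation}\label{bk}
\partial_Y\mathcal S(r,Y)=\int d\mu\,\big[\mathcal S(\rho_1r,Y-\delta_1)\,\mathcal S(\rho_2r,Y-\delta_2)-\mathcal S(r,Y)\big],
\end{equation}
\begin{equation}
d\mu=\frac{\ab}{2\pi}\,\frac{d^2w}{\rho_1^2\rho_2^2}\;e^{-\kappa|\ln\rho_<^2|}\,\Theta(\rho_<-\epsilon),
\qquad \delta_i=\theta\max\{0,-\ln\rho_i^2\}.
\end{equation}
Here $\ab=N_C\alpha_S/\pi$. The daughter sizes are $\rho_1=|w|$ and $\rho_2=|w-e|$, where $e$ is a unit vector, and $\rho_<$ and $\rho_>$ are the smaller and the larger of the two. We allow $\theta\in\{0,1\}$ and any $\kappa\ge0$. The choice $\theta=\kappa=0$ gives the leading-order equation used in \cite{KKM}. The choice $\theta=1$, $\kappa=11\ab/12$ gives the fixed-coupling form of the collinearly improved equation of \cite{DIST}. The ultraviolet cut-off $\epsilon$ is removed at the end.

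The linear kernel is described by
\begin{equation}
\Omega(z,s)=\int d\mu\left[\rho_1^{2z}e^{-s\delta_1}+\rho_2^{2z}e^{-s\delta_2}-1\right],
\qquad 0<{\rm Re}\,z<1,\quad {\rm Re}\,s\ge0 ,
\end{equation}
and $\omega(\gamma)$ is the positive root of $\omega=\Omega(\gamma,\omega)$. Differentiating twice gives
\[
(1-\partial_s\Omega)\,\omega''=\int d\mu\sum_i\rho_i^{2\gamma}e^{-\omega\delta_i}(\ln\rho_i^2-\omega'\delta_i)^2 ,
\]
so $\omega''>0$. In (\ref{R4}) we mean $\omega$ at $\epsilon=0$. At leading order $\omega=\ab\chi(\gamma)$, with $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$.

The gluon is defined through the dipole cross section,
\begin{equation}\label{defs}
\begin{split}
\sigma(r,Y)&=2\int d^2b\,N=\frac{4\pi^2\alpha_S}{N_C}\int\frac{dk^2}{k^4}\,[1-J_0(kr)]\,f(Y,k^2),\\
xg(x,Q^2)&=\int_0^{Q^2}\frac{dk^2}{k^2}\,f(Y,k^2).
\end{split}
\end{equation}
Its smoothly cut version is
\begin{equation}\label{smooth}
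x\tilde g(x,Q^2)=\frac{N_C}{\pi^2\alpha_S}\,\frac{\partial\sigma}{\partial r^2}\bigg|_{r=2/Q}
=\int_0^\infty\frac{dk^2}{k^2}\,f(Y,k^2)\,\frac QkJ_1(2k/Q).
\end{equation}
It is convenient to absorb the constants into the measure $H(dk)=(4\pi\alpha_S/N_CR^2)\,f\,dk^2/k^4$. Then, with $\zeta=k^2/Q^2$,
\begin{equation}\label{H}
\frac{\sigma}{\pi R^2}=\int[1-J_0(kr)]\,H(dk),\qquad \frac{xg}{G}=\int_{\zeta\le1}\zeta\,H(dk).
\end{equation}

The profile is $S(b)=(2/\pi R^2)\,e^{-2b^2/R^2}$, so that $\int d^2b\,S=1$ and $\int d^2b\,S^2=1/\pi R^2$, as in \cite{KKM}. For $Y\le0$ we take the eikonal form $\mathcal S=\exp[-S(b)\sigma_0(r)/2]$, where $\sigma_0$ is the single-scattering cross section of an input gluon $f_0\ge0$, $f_0\not\equiv0$. If $\Pi_0$ is the measure formed from $f_0$ as $H$ is from $f$, this reads
\[
\mathcal S=e^{-\lambda a(r)},\qquad \lambda=e^{-2b^2/R^2},\qquad a(r)=\int[1-J_0(kr)]\,\Pi_0(dk).
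\]
We assume throughout that
\begin{equation}\label{input}
\int k^{2\gamma}\,\Pi_0(dk)<\infty\qquad\text{for all }0<\gamma<1 .
\end{equation}
We call the input a mixture of Gaussians if $f_0/k^4$ is a positive superposition of the functions $e^{-k^2/t}$. Examples are the Golec-Biernat--W\"usthoff form $f_0\propto k^4e^{-k^2/Q_0^2}$ and the screened McLerran--Venugopalan form $f_0\propto k^4/(k^2+m^2)^2$.

Eq.~(\ref{bk}) is solved by Mueller's dipole cascade \cite{CASC}. Start with one active dipole of unit size. An active dipole splits at the rate $d\mu$, and daughter $i$ remains dormant for a rapidity interval $\delta_i$ before it becomes active. For $\epsilon>0$ the total rate is finite. Let $\varrho_j$ be the sizes of all the dipoles, active or dormant, which are present at rapidity $Y$. Then
\begin{equation}\label{X}
\mathcal S(r,Y)=\E\,e^{-\lambda X(r)},\qquad X(r)=\sum_ja(\varrho_jr),
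\end{equation}
where $\E$ denotes the average. Indeed, conditioning on the first splitting gives the integral form of (\ref{bk}), whose bounded solution is unique by Gronwall's inequality. Since $d^2b=(\pi R^2/2)\,d\lambda/\lambda$,
\begin{equation}\label{Ein}
\frac{\sigma}{\pi R^2}=\E\,\Ein X(r),\qquad \Ein X\equiv\int_0^1\frac{d\lambda}{\lambda}\,(1-e^{-\lambda X}).
\end{equation}
Linear evolution gives $\sigma_L/\pi R^2=\E X(r)$.

The law of the $\varrho_j$ does not depend on $r$. Hence, in each event, $X(r)=\int[1-J_0(kr)]\,\Pi(dk)$, where $\Pi\ge0$ is a sum of rescaled copies of $\Pi_0$. By the L\'evy--Khintchine formula, $e^{-\lambda X(r)}$ is then the characteristic function of an isotropic process $K_\lambda$ in the transverse momentum plane, with independent increments and jump rate $\Pi$. This is the usual picture of multiple scattering, with the thickness $\lambda$ as time. Comparing (\ref{H}) with (\ref{Ein}), we find for $k>0$
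\begin{equation}\label{levy}
H(dk)=\E\int_0^1\frac{d\lambda}{\lambda}\;\Prob\big(|K_\lambda|\in dk\,\big|\,\Pi\big).
\end{equation}
In particular $f\ge0$, a property which does not hold for every dipole model \cite{GP}.

To prove (\ref{R1}), introduce the average $\langle\phi\rangle_\beta=\int_0^\infty(dh^2/4\beta)\,e^{-h^2/4\beta}\phi(h)$, for which $\langle J_0(hk/Q)\rangle_\beta=e^{-\beta\zeta}$. Eqs.~(\ref{H}) and (\ref{Ein}) give
\begin{equation}\label{lap}
\int\big(e^{-\beta\zeta}-e^{-\beta'\zeta}\big)H(dk)
=\E\left\langle\Ein X\big(h\sqrt{\beta'/\beta}/Q\big)-\Ein X(h/Q)\right\rangle_\beta .
\end{equation}
The inequality $1-\cos2\varphi\le4(1-\cos\varphi)$ implies $X(2r)\le4X(r)$. Since $0\le d\,\Ein X/d\ln X\le1$, the right-hand side of (\ref{lap}) is at most $\ln4$ when $\beta'=4\beta$. Now $(e^{-\beta\zeta}-e^{-4\beta\zeta})/\zeta$ decreases with $\zeta$, and for $\beta=\frac13\ln4$ it equals $\frac34\,4^{-1/3}$ at $\zeta=1$. Therefore $xg/G\le\frac13\,4^{4/3}\ln4<3$.

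For a mixture of Gaussians we may do better. In each event
\[
X(r)=\int\big(1-e^{-tr^2/4}\big)\,\Xi(dt),\qquad \Xi\ge0 .
\]
Let $T_\lambda$ be the increasing jump process, started at zero, which makes jumps of size $t$ at the rate $\Xi(dt)$. Then $e^{-\lambda X}=\E\,e^{-T_\lambda r^2/4}$ at fixed $\Xi$. Thus $|K_\lambda|^2$ is distributed as $\xi T_\lambda$, where $\xi$ is an independent exponential variable of unit mean. At fixed $\Xi$ define
\[
M(\tau)=\int_0^1\frac{d\lambda}{\lambda}\;\E\big[T_\lambda\,\Theta(\tau-T_\lambda)\big].
\]
Differentiation of $e^{-\lambda X}$ with respect to $r^2$ shows that $\E[T_\lambda\phi(T_\lambda)]=\lambda\int\Xi(dt)\,t\,\E\,\phi(T_\lambda+t)$ for exponential $\phi$. By the uniqueness of Laplace transforms this holds for all $\phi\ge0$. The factor $\lambda$ cancels the $1/\lambda$ which came from the Gaussian profile, and we obtain
\begin{equation}\label{key}
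M(\tau)=\int_0^1d\lambda\int\Xi(dt)\,t\;\Prob(T_\lambda+t\le\tau)
=\E\sum_{\lambda\le1}\Delta T_\lambda\,\Theta(\tau-T_\lambda).
\end{equation}
The last sum adds up the jumps which land at or below $\tau$, and so it cannot exceed $\tau$. The middle expression is at most $\int_0^\tau t\,\Xi(dt)$. Now (\ref{H}) and (\ref{levy}) give
\[
\frac{xg}{G}=\frac1{Q^2}\,\E\big[\xi\,M(Q^2/\xi)\big].
\]
The first bound on $M$ yields $xg\le G$. The second replaces $M$ by its part linear in the input, and yields $xg\le xg_L$. This proves (\ref{R2}).

For (\ref{R3}), put $X'=\partial X/\partial\ln r^2$. As $X$ is increasing and concave in $r^2$, and vanishes at $r=0$, we have $0\le X'\le X$. The function $(1-e^{-X})/X$ is decreasing, and so at $r=2/Q$
\[
\frac{x\tilde g}{G}=\E\left[X'\,\frac{1-e^{-X}}{X}\right]\le\E\big[1-e^{-X'}\big]\le1-e^{-\E X'} .
\]
The last step is Jensen's inequality, and $\E X'=x\tilde g_L/G$.

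To see that the bounds are optimal, take $Y=0$ and $a=(uQ^2/t)(1-e^{-tr^2/4})$, and let $t\to0$. Then $X'=X=u$ at $r=2/Q$, so (\ref{R3}) becomes an equality for every $u$. Also $T_\lambda\to\lambda uQ^2$, which gives $xg_L/G=u$ and $xg/G=u(1-e^{-1/u})$. The two bounds in (\ref{R2}) are reached as $u\to\infty$ and $u\to0$. Some restriction on the input is needed for (\ref{R2}). If $\Pi_0$ is a very large multiple of $\delta(k-Q)\,dk$, the single-jump term of (\ref{levy}) at $Y=0$ already gives $xg\to G$, and the two-jump term adds a positive amount.

We now turn to the limit (\ref{R4}). We shall show that, in almost all events, $X(r)$ is large and behaves as $r^{2\gamma}$ near $r=1/Q$. The use of $L^p$ estimates at complex exponents for this purpose follows Biggins \cite{BIG}. Because of the delays and the cut-off, we derive what is needed.

Take any sequence with $Y\to\infty$, $\epsilon\to0$ and $\ln Q^2/Y$ as in (\ref{R4}). As $\epsilon\to0$, $\Omega$ converges locally uniformly, together with its derivatives. Since $\omega''>0$, we may shift $\gamma$ by $o(1)$ so that $\ln Q^2=\omega'(\gamma)Y$ holds exactly for the cut-off kernel. All constants below are uniform for small $\epsilon$ and small shifts of $\gamma$. We write $z=\gamma+i\nu$, $\omega=\omega(\gamma)$ and $L_\nu=\ln(2+|\nu|)$. The Mellin representation of $X$ is
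\begin{equation}\label{mellin}
X(r)=\int\frac{d\nu}{2\pi}\,\hat a(z)\,r^{2z}Z(z,Y),\qquad Z(z,Y)=\sum_j\varrho_j^{2z},
\end{equation}
where
\[
\hat a(z)=\frac{4^{-z}\,\Gamma(1-z)}{z\,\Gamma(1+z)}\int k^{2z}\,\Pi_0(dk),\qquad
|\hat a(z)|\le C(1+|\nu|)^{-1-2\gamma}.
\]

First we need the mean value $m(z,y)=\E Z(z,y)$. Let $U(z,y)$ be the same mean with only the active dipoles counted. For $y>0$ both functions satisfy
\begin{equation}\label{lin}
\partial_y\phi(y)=\int d\mu\left[\rho_1^{2z}\phi(y-\delta_1)+\rho_2^{2z}\phi(y-\delta_2)-\phi(y)\right].
\end{equation}
Both equal 1 at $y=0$, while $m=1$ and $U=0$ for $y<0$. It follows that $m=1+\Omega(z,0)\int_0^yU\,dy'$. For $\rho_<\le\frac12$ we have $|\ln\rho_>|+\delta_>\le C\rho_<$, and so
\begin{equation}\label{log}
|\Omega(z,s)|\le C\ln(2+|\nu|+|s|).
\end{equation}

Collect the undelayed terms of (\ref{lin}) into $B(z)\phi(y)$. Then
\[
B(\gamma)-{\rm Re}\,B(z)=\int d\mu\sum_{i:\,\delta_i=0}\rho_i^{2\gamma}\big[1-\cos(\nu\ln\rho_i^2)\big]\ge c_0\min(1,\nu^2),
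\]
where the region $1<\rho_1<2$, $\rho_2>\frac12$ is enough to give a constant $c_0>0$. Integrate (\ref{lin}) with the factor $e^{-By}$, take moduli and iterate. This shows that $|U(z,y)|\le e^{sy}$ whenever $s\ge0$ and $\Omega(\gamma,s)-c_0\min(1,\nu^2)\le s$. We may take
\[
s=\omega_\nu\equiv\omega-c_1\min(1,\nu^2)>0
\]
for any sufficiently small $c_1>0$. Hence
\begin{equation}\label{mb}
U(\gamma,y)\le e^{\omega y},\qquad |m(z,y)|+|\partial_ym(z,y)|\le CL_\nu\,e^{\omega_\nu y}\qquad(y\ge0).
\end{equation}

The Laplace transform of $m-1$ in $y$ is $\Omega(z,0)/\{s[s-\Omega(z,s)]\}$. At $z=\gamma$ the square bracket has a simple zero at $s=\omega$, and no other zero with ${\rm Re}\,s\ge\omega$. This is immediate for $\theta=0$. For $\theta=1$ it follows from ${\rm Re}\,\Omega(\gamma,s)<\Omega(\gamma,{\rm Re}\,s)$ at non-real $s$. By (\ref{log}), all zeros lie in a bounded set. Thus, for $z$ near $\gamma$, the inversion contour can be moved to a line ${\rm Re}\,s=\omega-c_2>0$, crossing just one pole. We get
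\[
m=A(z)\,e^{\omega(z)y}+O\big(e^{(\omega-c_2)y}\big),\qquad
A(\gamma)=\frac{\Omega(\gamma,0)}{\omega\,(1-\partial_s\Omega)}>0 .
\]
Insert this in the mean of (\ref{mellin}) and rescale $\nu$ by $\sqrt Y$. The bound (\ref{mb}) justifies the saddle-point evaluation by dominated convergence. For the cascade evolved over an interval $Y-u$ the result is
\begin{equation}\label{mean}
\E X(h/Q;Y-u)=\left[\frac{\hat a(\gamma)A(\gamma)}{\sqrt{2\pi\omega''}}+o(1)\right]h^{2\gamma}e^{-\omega u}\Lambda,
\qquad \Lambda\equiv\frac{Q^{-2\gamma}e^{\omega Y}}{\sqrt Y},
\end{equation}
uniformly for bounded $u$ and $\ln h$. Note that $\Lambda\to\infty$, because $\omega>\gamma\omega'$.

Next we bound the fluctuations. The condition $\omega>\gamma\omega'$ allows us to choose $p\in(1,2)$, close to 1, with $p\gamma<1$ and $\omega(p\gamma)<p\omega$. We reduce $c_1$ so that $\omega(p\gamma)<p(\omega-c_1)$. The conditional mean of $Z(z,Y)$, given the cascade up to rapidity $u$, is a martingale of finite variation in $u$. When a dipole of size $\varrho$ splits at $u=Y-y$, it jumps by $\varrho^{2z}\Delta$, where
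\[
\Delta=\rho_1^{2z}m(z,y-\delta_1)+\rho_2^{2z}m(z,y-\delta_2)-m(z,y).
\]
From (\ref{mb}),
\[
|\Delta|\le CL_\nu e^{\omega_\nu y}\times
\begin{cases}\rho_<^{2\gamma}+\min\{1,(1+|\nu|)\rho_<\},&\rho_<\le\frac12,\\[2pt]
\rho_>^{2\gamma},&\rho_<>\frac12,\end{cases}
\]
and therefore $\int d\mu\,|\Delta|^p\le CL_\nu^{p+1}e^{p\omega_\nu y}$. For $1<p<2$, the Burkholder--Davis--Gundy inequality \cite{PROB} bounds the $p$th absolute moment of the total change of such a martingale by a constant times the mean of $\sum|{\rm jump}|^p$. Since $U(p\gamma,u)\le e^{\omega(p\gamma)u}$, we find
\[
\E|Z-m|^p\le CL_\nu^{p+1}\int_0^Ydu\;e^{\omega(p\gamma)u+p\omega_\nu(Y-u)}\le CL_\nu^{p+1}e^{p\omega_\nu Y}.
\]
Thus $\|Z\|_p\equiv(\E|Z|^p)^{1/p}\le CL_\nu^2e^{\omega_\nu Y}$. Minkowski's inequality applied to (\ref{mellin}) now gives
\begin{align}
\|X(h/Q;Y-u)\|_p&\le C\,h^{2\gamma}e^{-\omega u}\Lambda\qquad(0\le u\le Y/2),\label{norm}\\
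\|X(h/Q)-h^{2\gamma}X(1/Q)\|_p&\le C_h\,\Lambda/\sqrt Y .\label{diff}
\end{align}
The extra factor $1/\sqrt Y$ in (\ref{diff}) comes from the zero of $h^{2z}-h^{2\gamma}$ at $\nu=0$.

We must also exclude the possibility that a typical $X$ is much smaller than its mean. H\"older's inequality gives $\frac12\E X\le\|X\|_p\,\Prob(X\ge\frac12\E X)^{1-1/p}$. By (\ref{mean}) and (\ref{norm}) there is therefore a $p_0>0$ with the following property. On any bounded range of $u$ and $\ln h$, and for large enough $Y$, the variable $X(h/Q;Y-u)$ exceeds half its mean with probability at least $p_0$. The number $p_0$ does not depend on the range.

Now follow the larger daughter at every splitting, beginning with the original dipole. Along this line, emissions with $\frac12\le\rho_<\le1$ occur at a rate which is bounded below, and $\int d\mu\,(|\ln\rho_>|+\delta_>)$ is bounded above, both uniformly in $\epsilon$. Consider the smaller daughters from the first $n$ such emissions. By Markov's inequality, with probability at least $1-C_n/D$ they all have $|\ln\varrho|\le D$ and become active before rapidity $D$. Given the line, their cascades are independent, and each contributes positively to $X$. Hence, for some $\eta=\eta(D)>0$,
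\begin{equation}\label{tight}
\limsup\;\Prob\big(X(1/Q)<\eta\Lambda\big)\le C_n/D+(1-p_0)^n .
\end{equation}
This can be made as small as we wish, by choosing first $n$ and then $D$.

Eqs.~(\ref{diff}) and (\ref{tight}) show that $X(1/Q)\to\infty$ and $X(h/Q)/X(1/Q)\to h^{2\gamma}$ in probability. Since $d\,\Ein X/d\ln X\to1$ at large $X$,
\begin{equation}\label{slope}
\Ein X(h/Q)-\Ein X(1/Q)\to\gamma\ln h^2
\end{equation}
in probability. Moreover $1-J_0(kr)$ lies between two positive multiples of $\min(1,k^2r^2)$. So in every event the left-hand side of (\ref{slope}) is bounded in modulus by $|\ln h^2|+C$. We may therefore take the limit under both averages in (\ref{lap}), and obtain for all $\beta>0$
\begin{equation}\label{final}
\int e^{-\beta\zeta}(1-e^{-\zeta})\,H(dk)\to\gamma\ln\frac{\beta+1}{\beta}
=\gamma\int_0^\infty\frac{d\zeta}{\zeta}\,e^{-\beta\zeta}(1-e^{-\zeta}).
\end{equation}
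For positive measures, convergence of the Laplace transforms implies weak convergence on bounded intervals whose end points are not atoms of the limit \cite{PROB}. Thus $(1-e^{-\zeta})H\to\gamma(1-e^{-\zeta})\,d\zeta/\zeta$. Multiplying by the continuous function $\zeta/(1-e^{-\zeta})$ and integrating over $0\le\zeta\le1$, we arrive at (\ref{R4}).

It remains to remove the cut-off at fixed $Y$. The argument for (\ref{mb}), with $s=\max\{0,\Omega(\gamma,0)\}$, bounds $m(\gamma,Y)$ uniformly in $\epsilon$ for every $0<\gamma<1$. Then $\sigma/\pi R^2\le\E X\le Cr^{2\gamma}$ for every such $\gamma$. Taking the Mellin transform of (\ref{H}), we see that all the moments $\int k^{2\gamma}H(dk)$ are uniformly bounded. The measures $\min(1,k^2)H$ therefore have weak limits as $\epsilon\to0$, and by the gluon without cut-off we mean any such limit. The bounds (\ref{R1})--(\ref{R3}) do not involve $\epsilon$ and pass to the limit. So does (\ref{final}), and with it (\ref{R4}), because the sequence $\epsilon\to0$ was arbitrary.

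These results have several consequences. First, the ceiling holds at finite $x$, and is the same with and without collinear resummation. At $Q^2=4~{\rm GeV}^2$, for the radii $R=4$ and $5~{\rm GeV}^{-1}$ used in \cite{KKM}, eq.~(\ref{R2}) gives $\alpha_S\,xg\le15.3$ and $23.9$, however small $x$ may be. By (\ref{R3}), the suppression of $x\tilde g$ is at least a factor of 2 as soon as $x\tilde g_L\ge1.6\,G$, a condition which involves only linear evolution.

Second, at leading order (\ref{R4}) covers all $0<\gamma<\gamma_c\simeq0.63$, that is, every direction with $\ln Q^2/Y<v_c=\omega'(\gamma_c)\simeq4.88\,\ab$. At fixed $Q^2$ the saddle point is $\gamma=\frac12$, and
\begin{equation}\label{half}
\lim_{x\to0}xg(x,Q^2)=\frac{N_CR^2Q^2}{8\pi\alpha_S}.
\end{equation}
The ratio $xg/G$ rises from $\frac12$ to $\gamma_c$ as the direction approaches the saturation line. Beyond that line it tends to zero, since $xg/G\le C\,\E X(1/Q)\le CQ^{-2\gamma_c}e^{\omega(\gamma_c)Y}$ and $\omega(\gamma_c)=\gamma_cv_c$. With collinear resummation, the $\frac12$ is replaced by the position of the minimum of $\omega(\gamma)$. This lies in $(0,1)$ at small coupling, where $\omega/\ab\to\chi$.

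Third, the limit is sensitive to the edge of the proton, and not only to $R$. For a general profile, let $\mathcal A(\ell)$ be the area in which $S(b)>S(0)e^{-\ell}$. The weight $\pi R^2d\lambda/\lambda$ is then replaced by $2\mathcal A'(\ell)\,d\ell$, with $\lambda=e^{-\ell}$. By the positivity of (\ref{levy}), the ceilings $G$ and $3G$ remain valid with $2\sup\mathcal A'$ in place of $\pi R^2$. For $S\propto\exp[-(b/b_0)^n]$ with $0<n\le2$ we have $\mathcal A=\pi b_0^2\ell^{2/n}$, and (\ref{R4}) becomes
\begin{equation}\label{profile}
xg=\big[\gamma+o(1)\big]\,\frac{N_CQ^2}{2\pi^2\alpha_S}\;\mathcal A'\big((\omega-\gamma\omega')Y\big).
\end{equation}
To see this, note that the derivative of $\int d^2b\,(1-e^{-\lambda X})$ with respect to $\ln X$ is $\int d\ell\,\mathcal A'(\ell)\,Xe^{-\ell}\exp(-Xe^{-\ell})$. This is asymptotic to $\mathcal A'(\ln X)$ at large $X$, and is always below $C[\ln(2+X)]^{2/n-1}$. By (\ref{norm}) and (\ref{tight}), $\ln X/\ln\Lambda\to1$ in probability, and $\Prob(X>\Lambda e^t)\le Ce^{-t}$ supplies the uniform integrability. The steps from (\ref{slope}) onwards then apply after division by $\mathcal A'(\ln\Lambda)$. An exponential tail thus makes $xg$ grow linearly in $Y$ at fixed $Q^2$.

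Finally we compare with the Pad\'e formula (\ref{pade}), applied to the leading-order, large $N_C$ equation from which it was derived. The correction of \cite{KKM} is
\[
f^{(0)}_{\rm shad}=\frac{\alpha_S^2}{R^2}\left(1-\frac{d}{d\ln k^2}\right)^2k^2\int_0^Ydy
\left[\int_{k^2}^\infty\frac{dq^2}{q^4}\,\ln\frac{q^2}{k^2}\;f_L(y,q^2)\right]^2 .
\]
Take a mixture of Gaussians as input, and let $y\to\infty$ at fixed $k$. The saddle point at $\gamma=\frac12$ gives $f_L\simeq F(y)\,k$, with $F\propto e^{\omega_0y}/\sqrt y$ and $\omega_0=4\ab\ln2$. The square bracket becomes $4F/k$, and the $\ln k^2$ derivatives are of relative order $1/Y$. Hence $f^{(0)}_{\rm shad}\simeq8\alpha_S^2F^2(Y)/(\omega_0R^2)$, and
\begin{equation}
f_{\text{Pad\'e}}\to\frac{\omega_0R^2k^2}{8\alpha_S^2}=2\ln2\;G(k^2).
\end{equation}
The gluon accumulated between two fixed scales therefore tends to $2\ln2\,[G(Q^2)-G(k_0^2)]$, whereas by (\ref{half}) the exact coefficient is $\frac12$. The Pad\'e result is too large by the factor $4\ln2\simeq2.77$, and for $Q^2\gg k_0^2$ it breaks the ceiling (\ref{R2}).

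The discrepancy is not caused by our eikonal initial condition. Suppose instead that $N=\lambda a(r)$ at $Y=0$, with $a\le1$ and $\int\Pi_0\le1$. Each factor $1-\lambda a(\varrho_jr)$ is then a characteristic function, so again $H\ge0$. A telescoping sum gives
\[
0\le e^{-\lambda X}-\prod_j\big[1-\lambda a(\varrho_jr)\big]\le\frac e2\,\lambda^2Xe^{-\lambda X}.
\]
Thus $\Ein X$ is changed by at most $\frac e2\min(1,1/X)$, which leaves (\ref{slope}) and (\ref{R4}) intact.

To summarize, the sum of all fan diagrams keeps the integrated gluon of a Gaussian proton below $N_CR^2Q^2/(4\pi\alpha_S)$ at every $x$ for the standard inputs, and below three times this value for any non-negative input. Inside the saturation region the gluon tends to the fraction $\gamma$ of that value, whatever the input. The proofs rely on large $N_C$, on locality in $b$ and on the scale invariance of the kernel. They do not cover a coupling which runs with the dipole size, and we have not determined how closely (\ref{R4}) is approached at LHC values of $x$. The bounds (\ref{R1})--(\ref{R3}) involve no asymptotic approximation, and within this framework they apply directly in the LHC domain.

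\end{document}
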